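\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[lem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fL}{\mathfrak{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Lb}{Lb}

\begin{document}

\title[Normalization of hyperbolic logarithmic transseries]
{A short proof of the normal form theorem for hyperbolic logarithmic transseries}
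\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Peran, Resman, Rolin and Servi on the
normal forms of hyperbolic logarithmic transseries. The normalizing
transformation is the limit of a single Picard sequence, in which every
coefficient is eventually constant. The convergence of the generalized Koenigs
sequence is reduced to taking powers of a finite triangular matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To study a map near a fixed point, one looks for a coordinate in which the map
is as simple as possible. For a formal power series $f=\lambda z+\cdots$ with
$0<\lambda<1$, the answer is classical: $f$ is conjugate to $\lambda z$, and the
conjugacy is the limit of the Koenigs sequence $\lambda^{-n}f^{\circ n}$.
Dulac's problem on limit cycles \cite{ecalle,ilyashenko} leads to the same
question for \emph{logarithmic transseries}, whose monomials are products of
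powers of $z$ and of its iterated logarithms. Here linearization may fail. For
instance, no change of variables tangent to the identity in this class removes
the second term of $\lambda z-z/\log z$.

Marde\v{s}i\'c, Resman, Rolin and \v{Z}upanovi\'c \cite{mrrz} found the normal
forms when only one logarithm occurs, by composing a transfinite sequence of
elementary changes of variables. Peran, Resman, Rolin and Servi \cite{prrs}
settled the hyperbolic case with any finite number of logarithms, and their
result is the Main Theorem below. Their proof applies a fixed point theorem in
several metric spaces. It first normalizes the part of $f$ of order $1$ in $z$,
which requires a chain of nonlinear differential equations, one for each
logarithm. The rest of $f$ is normalized in a second step. The generalized
Koenigs sequence is then handled by transfinite induction and Toeplitz
summation. For parabolic transseries, see Peran \cite{peran} and Bagayoko
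\cite{bagayoko}. The latter uses a Lie correspondence, asymptotic integration
and a transfinite iteration.

The purpose of this paper is to prove the whole theorem of \cite{prrs} more
simply. We use no Taylor expansion of a composition, no differential equation,
no prenormalization and no transfinite induction. There are three steps.
\begin{enumerate}
\item One formula (Lemma~\ref{lem:comp}) describes how a monomial changes with
the series substituted into it. It treats $z$ and all the logarithms alike.
\item By this formula, the logarithm of the conjugacy equation is a small
perturbation of a linear map which sends monomials to multiples of monomials
(Lemma~\ref{lem:main}). The normal form consists of the terms which this map
does not reach. All the other terms are removed by one Picard iteration.
\item Each coefficient of the Koenigs sequence is computed by finite triangular
matrices. It is a finite sum of polynomials in $n$ multiplied by powers of
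$\lambda^{n}$, and its limit can be read off.
\end{enumerate}
The only results quoted without proof are Neumann's Lemma and the basic
properties of composition, which are already needed to state the theorem.

Several ingredients are borrowed. From \cite{prrs} we keep the plan of
inverting a dominant part of the conjugacy equation and iterating, and the
reduction of the Koenigs sequence to the case $f=f_0$. The map
$\gamma\mapsto\gamma'$ of Subsection~\ref{sub:exponents} comes from
Rosenlicht's theory of differential valuations \cite{rosenlicht}. Its role in
conjugacy problems is brought out in \cite{bagayoko}. Lemma~\ref{lem:fix} is an
elementary instance of the fixed point principles for generalized power series
developed by van der Hoeven \cite{vdh}. The representation of composition by
triangular matrices is classical for power series \cite{jabotinsky}. The
simplification comes from Lemmas~\ref{lem:comp} and~\ref{lem:main}, which
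control whole supports and not only leading terms.

\section{The main result and its setting}

\subsection{Notation}\label{sub:notation}

Fix $k\in\N=\{0,1,\dots\}$. Order $\Gamma:=\R\times\Z^k$ lexicographically,
write its elements as $\gamma=(\gamma_0,\dots,\gamma_k)$, and let
$e_0,\dots,e_k$ be the standard unit vectors. Put
\[
\bl_0:=z,\qquad \bl_j:=-\frac{1}{\log\bl_{j-1}}\quad(j\ge1),\qquad
\bl^\gamma:=\bl_0^{\gamma_0}\bl_1^{\gamma_1}\cdots\bl_k^{\gamma_k}.
\]
The series $u=\sum_{\gamma}[u]_\gamma\bl^\gamma$ with real coefficients and
well-ordered support $\Supp u:=\{\gamma:[u]_\gamma\ne0\}$ form a field
$\cL_k^\infty$. Those with no negative power of $z$ form the ring $\cL_k$. The
\emph{order} $\ord u$ is the least element of $\Supp u$, and $\ord_z u$ is its
coordinate of index $0$. Both are $\infty$ if $u=0$. The \emph{leading block}
$\Lb_z(u)$ is the sum of the terms of $u$ in which $z$ has the exponent
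$\ord_z u$. We write h.o.t.\ for terms of higher order.

Let $\cG_k$ be the set of all $cz+\mathrm{h.o.t.}\in\cL_k$ with $c>0$. Such a
series is \emph{hyperbolic} if $c\neq1$ and \emph{parabolic} if $c=1$. The set
of parabolic series is $\cL_k^0$. Padding exponents with zeros, we have
$\cL_k\subseteq\cL_m$ for $k\le m$, and we put $\fL^0:=\bigcup_k\cL_k^0$.

Composition is the usual one \cite[Section 6]{dmm}. For $w\in\cG_k$, the map
$u\mapsto u\circ w$ is an $\R$-algebra endomorphism of $\cL_k^\infty$ which
commutes with infinite sums, real powers, $\exp$ and $\log$, and sends $z$ to
$w$. In particular,
\begin{equation}\label{eq:subst}
u\circ w=\sum_\gamma[u]_\gamma\,(\bl^\gamma\circ w),\qquad
\bl_j\circ w=-\frac{1}{\log(\bl_{j-1}\circ w)}.
\end{equation}
Composition is associative and makes $\cG_k$ a group, with subgroup $\cL_k^0$.
We write $w^{-1}$ for the inverse and $w^{\circ n}$ for the iterates of $w$ in
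this group.

A sequence of series \emph{converges in the weak topology} if, for each
$\gamma$, its coefficients of index $\gamma$ converge in $\R$ to that of the
limit.

\subsection{The main result}

Let $\mathbf 1_{k+1}:=(1,\dots,1)\in\Gamma$ be the exponent of
$z\bl_1\cdots\bl_k$.

\begin{mainthm}[\cite{prrs}]
Let $f=\lambda z+\mathrm{h.o.t.}\in\cL_k$ with $0<\lambda<1$, and let
\[
f_0:=\sum_{\gamma\le\mathbf 1_{k+1}}[f]_\gamma\,\bl^\gamma .
\]
\begin{enumerate}
\item There is exactly one $\varphi\in\fL^0$ with
$\varphi\circ f\circ\varphi^{-1}=f_0$, and it belongs to $\cL_k^0$.
\item Every term of $f_0$ occurs, with the same coefficient, in every conjugate
of $f$ by an element of $\fL^0$. Thus $f_0$ has the smallest support in the
conjugacy class, and its coefficients are invariants of the class. In
particular, $f$ is linearizable in $\fL^0$ if and only if
$\ord(f-\lambda z)>\mathbf 1_{k+1}$.
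\item For $h\in\fL^0$, the generalized Koenigs sequence
\[
h_n:=f_0^{\circ(-n)}\circ h\circ f^{\circ n}
\]
converges to $\varphi$ in the weak topology if and only if
$\Lb_z(h)=\Lb_z(\varphi)$.
\end{enumerate}
\end{mainthm}

\begin{remarks}\label{rem:depth}
1. The series $f_0$ does not change if $f$ is regarded as an element of
$\cL_m$, $m\ge k$. Indeed, $(\gamma,0,\dots,0)\le\mathbf 1_{m+1}$ if and only
if $\gamma\le\mathbf 1_{k+1}$.

2. The proof of parts (1) and (2) applies to every $\lambda>0$ other than $1$.
It also gives an algorithm for $\varphi$ and an explicit bound on its support,
which are recorded in Section~\ref{sec:support}.
\end{remarks}

\section{Preliminaries to the proof}

\subsection{A fixed point lemma}

We recall \emph{Neumann's Lemma} \cite{neumann}: if $X$ is a well-ordered set
of positive elements of $\Gamma$, then the monoid generated by $X$ is
well-ordered, and each of its elements is the sum of only finitely many finite
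sequences of elements of $X$.

Call $S\subseteq\Gamma_{\ge0}$ \emph{admissible} if it is a well-ordered monoid
containing $e_1,\dots,e_k$. By Neumann's Lemma, any finite union of
well-ordered subsets of $\Gamma_{\ge0}$ lies in an admissible monoid. Given an
admissible $S$, we always write
\[
S^+:=S\setminus\{0\},\qquad A:=\{u:\Supp u\subseteq S\},\qquad
A^+:=\{u:\Supp u\subseteq S^+\}.
\]
Then $A$ is a ring, and power series can be evaluated at elements of its ideal
$A^+$. Hence the group of units $A^\times$ consists of the elements with
nonzero constant term, and $\exp$ maps $A$ onto the elements with positive
constant term. Moreover,
\begin{equation}\label{eq:exp}
e^\rho-1\in\rho A^\times\qquad(\rho\in A).
\end{equation}
This follows from the exponential series if $\rho\in A^+$. Otherwise both
$\rho$ and $e^\rho-1$ are units.

Each $w\in\cG_k$ can be written uniquely as $ze^a$ with $\ord a\ge0$. It is
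parabolic if and only if $\ord a>0$, and $a\in A$ if and only if $w/z\in A$.

\begin{lem}\label{lem:fix}
Let $S$ be admissible, and let $\cT:A^+\to A^+$ satisfy
\[
\Supp\big(\cT(u)-\cT(v)\big)\subseteq\Supp(u-v)+S^+\qquad(u,v\in A^+).
\]
Then each coefficient of $u_n:=\cT^{\circ n}(0)$ is eventually constant, and
the limit $u\in A^+$ is a fixed point of $\cT$.
\end{lem}

\begin{proof}
Let $S_n$ be the set of sums of $n$ elements of $S^+$. Then
$S_1\supseteq S_2\supseteq\cdots$, and $\bigcap_nS_n=\emptyset$ by Neumann's
Lemma. By induction, $\Supp(u_{n+1}-u_n)\subseteq S_{n+1}$. So the coefficients
stabilize, and the limit $u\in A^+$ satisfies $\Supp(u-u_n)\subseteq S_{n+1}$.
Therefore $\cT(u)-u=(\cT(u)-\cT(u_n))-(u-u_{n+1})$ is supported in $S_{n+2}$
for every $n$, and is zero.
\end{proof}

\subsection{A map on exponents}\label{sub:exponents}

For $\gamma>0$, let $j(\gamma)$ be the least index $j$ with $\gamma_j\ne0$. Put
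\[
\gamma':=\gamma+e_1+\dots+e_{j(\gamma)},\qquad
\omega:=e_1+\dots+e_k=\mathbf 1_{k+1}-e_0,
\]
where an empty sum is $0$. The notation recalls that $\gamma'$ is the order of
$z\frac{d}{dz}\bl^\gamma$. For $X\subseteq\Gamma_{>0}$ we write
$X':=\{\gamma':\gamma\in X\}$.

\begin{lem}\label{lem:prime}\leavevmode
\begin{enumerate}
\item The map $\gamma\mapsto\gamma'$ is an increasing bijection from
$\Gamma_{>0}$ onto $\Gamma_{>\omega}$.
\item If $S$ is admissible, $\gamma\in S^+$ and $\delta\in S$, then
$\gamma'+\delta\in(\gamma+\delta+S)'$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $\Gamma_j:=\{\gamma>0:j(\gamma)=j\}$ partition $\Gamma_{>0}$, and
$\Gamma_k<\dots<\Gamma_0$. Each $\Gamma_j$ is invariant under translation by
$\pm e_i$ for $i>j$.

(1) On $\Gamma_j$ the map is the translation by $\omega-(e_{j+1}+\dots+e_k)$.
So it is an increasing bijection from $\Gamma_j$ onto $\omega+\Gamma_j$, for
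every $j$.

(2) Let $j:=j(\gamma)$ and $i:=j(\gamma+\delta)$. As $\gamma+\delta\ge\gamma$,
we have $i\le j$. Put $\sigma:=e_{i+1}+\dots+e_j\in S$. Then
$\gamma+\delta+\sigma\in\Gamma_i$, so
$(\gamma+\delta+\sigma)'=\gamma+\delta+e_1+\dots+e_j=\gamma'+\delta$.
\end{proof}

\subsection{Composition of transseries}

The second part of the next lemma plays the role of the mean value theorem.

\begin{lem}\label{lem:comp}
Let $S$ be admissible and $a,b\in A$. Let $c$ be the constant term of $e^a$.
\begin{enumerate}
\item For every $\gamma\in\Gamma$, we have
$\bl^\gamma\circ(ze^a)\in c^{\gamma_0}\bl^\gamma(1+A^+)$.
\item For every $\gamma>0$, we have
$\bl^\gamma\circ(ze^a)-\bl^\gamma\circ(ze^b)\in(a-b)\,\bl^{\gamma'}A^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $x_j:=\bl_j\circ(ze^a)$, $y_j:=\bl_j\circ(ze^b)$ and
$\rho_j:=\log(x_j/y_j)$, so that $\rho_0=a-b$. By \eqref{eq:subst},
$1/x_j=1/y_j-\rho_{j-1}$, that is,
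\begin{equation}\label{eq:rho}
\rho_j=-\log(1-y_j\rho_{j-1})\qquad(1\le j\le k).
\end{equation}

(1) Take $b=0$. Then $y_j=\bl_j\in A^+$ for $j\ge1$, and \eqref{eq:rho} gives
$\rho_j\in A^+$ by induction. Hence $x_j\in\bl_j(1+A^+)$ for $j\geq1$, while
$x_0\in cz(1+A^+)$. Now take the product of the $x_j^{\gamma_j}$.

(2) By (1), $y_j\in\bl_j(1+A^+)$ for $j\ge1$. So \eqref{eq:rho} gives, by
induction,
\[
\rho_j\in(a-b)\,\bl_1\cdots\bl_j\,(1+A^+).
\]
With $j:=j(\gamma)$, it follows that
\[
\rho:=\gamma_j\rho_j+\dots+\gamma_k\rho_k
\in(a-b)\,\bl_1\cdots\bl_j\,(\gamma_j+A^+).
\]
The difference in (2) equals $\big(\bl^\gamma\circ(ze^b)\big)(e^\rho-1)$. We
conclude by (1) and \eqref{eq:exp}.
\end{proof}

By (1), the map $u\mapsto u\circ(ze^a)$ preserves orders and sends $A$ into
$A$.

\subsection{The conjugacy equation in logarithmic form}\label{sub:log}

Let $f=ze^a=\lambda z+\mathrm{h.o.t.}$ be hyperbolic and let $g=ze^b\in\cG_k$
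be arbitrary. For a parabolic $\varphi=ze^u$, we have
$\varphi\circ f=ze^{a+u\circ f}$ and $g\circ\varphi=ze^{u+b\circ\varphi}$.
Hence $\varphi\circ f=g\circ\varphi$ if and only if
\begin{equation}\label{eq:R}
\cR(u):=(u\circ f-u)+a-b\circ(ze^u)
\end{equation}
vanishes. Note that $\cR(0)=a-b$.

Let $S$ be any admissible monoid with $a,b\in A$. The constant term of $a$ is
$\log\lambda\ne0$, so $a$ is a unit. Lemma~\ref{lem:comp}(2), applied to the
pair $a,0$, therefore gives real numbers $c_\gamma\neq0$ such that
\begin{equation}\label{eq:c}
\bl^\gamma\circ f-\bl^\gamma\in\bl^{\gamma'}(c_\gamma+A^+)\qquad(\gamma>0).
\end{equation}
Explicitly, $c_\gamma=\lambda^{\gamma_0}-1$ if $\gamma_0>0$, and
$c_\gamma=\gamma_{j(\gamma)}\log\lambda$ otherwise. Define
\[
Lu:=\sum_{\gamma>0}c_\gamma[u]_\gamma\,\bl^{\gamma'}\qquad(\ord u>0).
\]
By Lemma~\ref{lem:prime}(1), $L$ is a linear bijection from the series of order
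$>0$ onto the series of order $>\omega$, and $\Supp Lu=(\Supp u)'$.

\begin{lem}\label{lem:main}
Let $u,v\in A^+$ and $X:=\Supp(u-v)$. Then
\begin{equation}\label{eq:main}
\Supp\big(\cR(u)-\cR(v)-L(u-v)\big)\subseteq(X+S^+)'.
\end{equation}
In particular, if $u\ne v$, then $\cR(u)-\cR(v)$ is nonzero and has order
$(\min X)'>\omega$.
\end{lem}

\begin{proof}
With $d:=u-v$, the series in \eqref{eq:main} is
\[
(d\circ f-d-Ld)-\big(b\circ(ze^u)-b\circ(ze^v)\big).
\]
Expand $d$ and $b$ in monomials. By \eqref{eq:c}, the first bracket is
supported in $X'+S^+$. The constant term of $b$ cancels in the second bracket,
which by Lemma~\ref{lem:comp}(2) is supported in $(S^+)'+X+S$. By
Lemma~\ref{lem:prime}(2), both sets lie in $(X+S^+)'$. Finally, if $d\neq0$,
then $Ld$ has order $(\min X)'$, which by Lemma~\ref{lem:prime}(1) is smaller
than every element of $(X+S^+)'$.
\end{proof}

\section{The proof of the Main Theorem}

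\subsection{Proof of existence and uniqueness}

Parts (1) and (2) both follow from the next criterion.

\begin{prop}\label{prop:conj}
Let $f\in\cG_k$ be hyperbolic and let $g\in\cG_k$. The equation
$\varphi\circ f=g\circ\varphi$ has at most one solution $\varphi\in\cL_k^0$. It
has one if and only if $\ord(f-g)>\mathbf 1_{k+1}$.
\end{prop}

\begin{proof}
We use the notation of Subsection~\ref{sub:log}. Whenever $a,b\in A$, formula
\eqref{eq:exp} gives
\begin{equation}\label{eq:ab}
\cR(0)=a-b\in\frac{f-g}{z}\,A^\times.
\end{equation}
So the condition $\ord(f-g)>\mathbf 1_{k+1}$ means that $\ord\cR(0)>\omega$.

Suppose that $ze^u$ and $ze^v$ are solutions, and choose an admissible $S$ with
$a,b,u,v\in A$. As $\cR(u)=\cR(v)=0$, Lemma~\ref{lem:main} gives $u=v$. It also
shows that $\cR(0)=\cR(0)-\cR(u)$ has order $>\omega$.

Conversely, suppose that $\ord(f-g)>\mathbf 1_{k+1}$. By
Lemma~\ref{lem:prime}(1), there is a well-ordered set $Y\subseteq\Gamma_{>0}$
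with $Y'=\Supp((f-g)/z)$. Let $S$ be the monoid generated by
\begin{equation}\label{eq:S}
\{e_1,\dots,e_k\}\cup\Supp(f/z)\cup\Supp(g/z)\cup Y.
\end{equation}
It is admissible, and $a,b\in A$. By \eqref{eq:ab} and
Lemma~\ref{lem:prime}(2), $\cR(0)$ is supported in $Y'+S\subseteq(S^+)'$. By
\eqref{eq:main} with $v=0$, $\cR(u)$ is supported in $(S^+)'$ for every
$u\in A^+$. Hence
\begin{equation}\label{eq:T}
\cT(u):=u-L^{-1}\cR(u)
\end{equation}
maps $A^+$ into itself. Since
\[
\cT(u)-\cT(v)=-L^{-1}\big(\cR(u)-\cR(v)-L(u-v)\big),
\]
the inclusion \eqref{eq:main} is exactly the hypothesis of Lemma~\ref{lem:fix}.
That lemma gives $u\in A^+$ with $\cR(u)=0$, and $\varphi:=ze^u$ is a solution.
\end{proof}

\begin{proof}[Proof of part \textup{(1)}]
Since $\ord(f-f_0)>\mathbf 1_{k+1}$, Proposition~\ref{prop:conj} gives a
solution $\varphi\in\cL_k^0$. Any solution in $\fL^0$ lies in $\cL_m^0$ for
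some $m\ge k$. It equals $\varphi$ by the same proposition, with $m$ in place
of $k$.
\end{proof}

\subsection{Proof of minimality}

Let $g=\psi\circ f\circ\psi^{-1}$ with $\psi\in\cL_m^0$, $m\ge k$. By
Proposition~\ref{prop:conj}, $\ord(f-g)>\mathbf 1_{m+1}$. So $f$ and $g$ have
the same terms of order at most $\mathbf 1_{m+1}$. By
Remarks~\ref{rem:depth}, these are precisely the terms of $f_0$. In particular,
if $g$ is linear, then $f_0=\lambda z$, that is,
$\ord(f-\lambda z)>\mathbf 1_{k+1}$. The converse is given by part (1). This
proves part (2).\qed

\subsection{Proof of the convergence of the generalized Koenigs sequence}

Increasing $k$ changes neither $f_0$ nor $\varphi$, so we may assume that
$h\in\cL_k^0$. Put
\[
\psi:=h\circ\varphi^{-1},\qquad
\psi_n:=f_0^{\circ(-n)}\circ\psi\circ f_0^{\circ n}.
\]
Then $h_n=\psi_n\circ\varphi$. Also, $h-\varphi=(\psi-z)\circ\varphi$ has the
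same order as $\psi-z$. Hence $\Lb_z(h)=\Lb_z(\varphi)$ if and only if
$\Lb_z(\psi)=z$.

\medskip
\emph{Step 1. Reduction to finite matrices.} Let
$W:=\{f_0,f_0^{-1},\psi,\varphi\}$. Choose an admissible $S$ which contains
$e_0$ and $\Supp(w/z)$ for all $w\in W$. Then $z\in A$, and $A$ is stable under
$u\mapsto u\circ w$ for $w\in W$. So all the $\psi_n$ and $h_n$ lie in $A$.

For $\eta\in S$, the set
\[
D:=\{\delta\in S:\eta-\delta\in S\}
\]
contains $\eta$, and is finite by Neumann's Lemma. Let $\pi:A\to\R^D$ be the
projection $u\mapsto([u]_\delta)_{\delta\in D}$. Weak convergence in $A$
amounts to convergence of the images under $\pi$, for every choice of $\eta$.

If $\delta\in S\setminus D$, then $\delta+S$ does not meet $D$. By
Lemma~\ref{lem:comp}(1), the kernel of $\pi$ is therefore stable under
$u\mapsto u\circ w$, for $w=cz+\mathrm{h.o.t.}\in W$. So there is a matrix
$M_w$ such that
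\[
\pi(u\circ w)=M_w\,\pi(u)\qquad(u\in A).
\]
By the same lemma, $M_w$ is triangular with diagonal entries $c^{\delta_0}$,
hence invertible. As $\pi(h_n-\varphi)=M_\varphi\,\pi(\psi_n-z)$, we have
$h_n\to\varphi$ if and only if $\psi_n\to z$. It remains to show that
$\psi_n\to z$ if and only if $\Lb_z(\psi)=z$.

\medskip
\emph{Step 2. Powers of the matrix of $f_0$.} Put $M:=M_{f_0}$, so that
$M_{f_0^{-1}}=M^{-1}$ and
\begin{equation}\label{eq:matrix}
\pi(\psi_n-z)=M^n(M_\psi-I)M^{-n}\,\pi(z).
\end{equation}
Write $\R^D=\bigoplus_\alpha E_\alpha$, where $E_\alpha$ is spanned by the
coordinates $\delta$ with $\delta_0=\alpha$. The series $f_0/z$ involves only
logarithms. Lemma~\ref{lem:comp}(1), applied to the admissible monoid
$\{\delta\in S:\delta_0=0\}$, thus shows that composition with $f_0$ preserves
the exponent of $z$. So $M$ preserves each $E_\alpha$, and acts on it as
$\lambda^\alpha(I+N_\alpha)$ with $N_\alpha$ nilpotent. Consequently,
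\[
M^n|_{E_\alpha}=\lambda^{n\alpha}\sum_{0\le i<|D|}\binom ni N_\alpha^i
\qquad(n\in\Z).
\]
Since $\pi(z)\in E_1$, formula \eqref{eq:matrix} becomes the finite sum
\begin{equation}\label{eq:poly}
\pi(\psi_n-z)=\sum_\alpha\lambda^{n(\alpha-1)}P_\alpha(n),
\end{equation}
where $P_\alpha$ is a polynomial with values in $E_\alpha$.

\medskip
\emph{Step 3. Conclusion.} Suppose that $\Lb_z(\psi)=z$, so that
$\ord_z\log(\psi/z)>0$. By Lemma~\ref{lem:comp}(2), we have
$\ord_z(\bl^\delta\circ\psi-\bl^\delta)>1$ whenever $\delta_0=1$. So $M_\psi-I$
maps $E_1$ into $\bigoplus_{\alpha>1}E_\alpha$, and only values $\alpha>1$
occur in \eqref{eq:poly}. As $0<\lambda<1$, the sum tends to $0$. This holds
for every $\eta$, so $\psi_n\to z$.

Conversely, suppose that $\psi_n\to z$. Then the polynomial $P_1$ tends to $0$,
so it vanishes identically. In particular $P_1(0)$, which is the
$E_1$-component of $\pi(\psi-z)$, is zero. This holds for every $\eta$, so
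$\Lb_z(\psi)=z$. This proves part (3), and completes the proof of the Main
Theorem.\qed

\section{The support of the normalization}\label{sec:support}

It is shown in \cite[Section 5]{prrs} that $\Supp\varphi$ lies in a
well-ordered set which depends only on $\Supp f$. Our construction gives such a
set directly.

\begin{prop}
Let $f$ and $\varphi$ be as in the Main Theorem. Then $\Supp(\varphi/z)$ lies
in the monoid generated by
\[
\{e_1,\dots,e_k\}\cup\Supp(f/z)\cup\{\gamma>0:\gamma'\in\Supp(f/z)\}.
\]
In particular, it lies in a finitely generated monoid if $f$ has finitely many
terms. Each coefficient of $\log(\varphi/z)$ is reached after finitely many
steps of the Picard sequence $\cT^{\circ n}(0)$, where $\cT$ is given by
\eqref{eq:T} with $g=f_0$.
\end{prop}

\begin{proof}
For $g=f_0$, the displayed set is the set \eqref{eq:S}, and the proof of
Proposition~\ref{prop:conj} gives $\varphi/z=e^u\in A$. The last assertion is
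part of Lemma~\ref{lem:fix}.
\end{proof}

\begin{example}
Let $f=\lambda z+z\bl_1^2$, so that $f_0=\lambda z$ and $S=\N e_1$. Here
$\cR(0)=\log(1+\bl_1^2/\lambda)$ and $L\bl_1=(\log\lambda)\,\bl_1^2$. The first
step of the iteration already gives the final coefficient of $\bl_1$, and
\[
\varphi=z-\frac{z\bl_1}{\lambda\log\lambda}+\mathrm{h.o.t.}
\]
Thus $f$ is linearizable, but $\Lb_z(\varphi)\neq z$. By part (3) of the Main
Theorem, the standard Koenigs sequence $\lambda^{-n}f^{\circ n}$ does not
converge to $\varphi$.
\end{example}

\end{document}
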